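\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\lr}[1]{\langle #1\rangle}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{The Sharp Range of Variation Exponents in Bilinear Restriction Estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Candy and Herr proved the bilinear restriction estimate in $L^p(\RR^{1+n})$, $p>\frac{n+3}{n+1}$, for functions of bounded quadratic variation along two transversal flows. We determine exactly which estimates from $U^a$ or $V^a$ times $U^b$ or $V^b$ into $L^q_tL^r_x$ follow from their assumption on the phases, for $1<q<\infty$, $1\le r\le\infty$ and $2\le a,b<\infty$, including all boundary cases. At the endpoint $q=r=p=\frac{n+3}{n+1}$, the estimate holds on $U^a\times U^b$ if and only if $\frac1a+\frac1b\ge\frac1p$ and $\max\{a,b\}\le\frac{n+3}2$, and on $V^a\times V^b$ if and only if both inequalities are strict. The proof is based on a dispersive inequality for products of waves and on almost orthogonality in time.
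\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

The product of two dispersive waves which travel in different directions is more integrable than the Strichartz estimates predict. For $n\ge2$ and unit frequency data with separated group velocities, Wolff \cite{Wolff} and Tao \cite{Tao03} proved that
\begin{equation}\label{eq:free-intro}
\big\|e^{it\Phi_1(-i\nabla)}f\;e^{it\Phi_2(-i\nabla)}g\big\|_{L^p(\RR^{1+n})}\lesssim\|f\|_{L^2}\|g\|_{L^2},\qquad p>\tfrac{n+3}{n+1},
\end{equation}
for the cone and the paraboloid, respectively. In a nonlinear problem the profiles $f$ and $g$ change with time, and at critical regularity this change is usually measured in the spaces $U^a$ and $V^a$ of \cite{KT,HHK}. Candy and Herr \cite[Theorem 1.1]{CH} showed that \eqref{eq:free-intro} survives for profiles in $V^2$, and used this to control resonances in the Dirac-Klein-Gordon system. The purpose of this paper is to find out exactly how much variation the profiles may have.

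We first fix the spaces. Let $2\le a<\infty$. The $a$-variation of $f:\RR\to L^2(\RR^n)$ is
\[
|f|_{V^a}=\sup_{t_0<\dots<t_m}\Big(\sum_{j=1}^m\|f(t_j)-f(t_{j-1})\|_{L^2}^a\Big)^{\frac1a},
\]
and $V^a$ consists of the right continuous $f$ with $\|f\|_{V^a}=\|f\|_{L^\infty_tL^2_x}+|f|_{V^a}<\infty$. A \emph{step function} is a sum $\sum_I\ind_If_I$ over a finite partition of $\RR$ into intervals closed on the left. It is a $U^a$ \emph{atom} if $\sum_I\|f_I\|_{L^2}^a\le1$, and $U^a$ is the space of $\ell^1$ combinations of atoms. We have $U^a\subset V^a\subset U^{\tilde a}$ for $a<\tilde a$. If $X$ is one of these spaces, we set $\|u\|_{X_\Phi}=\|e^{-it\Phi(-i\nabla)}u\|_X$.

Our hypotheses on the phases are those of \cite{CH}. For $j=1,2$ let $\Lambda_j\subset\{\frac1{16}\le|\xi|\le16\}$ be convex, and let $\Lambda_j^*$ be a nonempty set whose $\frac1{\mb R_0}$-neighbourhood lies in $\Lambda_j$. For $\mathfrak h=(h_0,h)\in\RR^{1+n}$ and $\{j,k\}=\{1,2\}$ put
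\[
\Sigma_j(\mathfrak h)=\{\xi\in\Lambda_j\cap(\Lambda_k+h)\mid\Phi_j(\xi)=\Phi_k(\xi-h)+h_0\}.
\]

\begin{assumption}[\cite{CH}]\label{ass}
The real-valued phases $\Phi_1,\Phi_2$ have the following properties.
\begin{enumerate}
\item[(i)] Whenever $\{j,k\}=\{1,2\}$, $\mathfrak h\in\RR^{1+n}$, $\xi,\xi'\in\Sigma_j(\mathfrak h)$ and $\eta\in\Lambda_k$,
\[
\big|\big(\nabla\Phi_j(\xi)-\nabla\Phi_j(\xi')\big)\wedge\big(\nabla\Phi_j(\xi)-\nabla\Phi_k(\eta)\big)\big|\ge\mb D_1|\xi-\xi'|.
\]
\item[(ii)] $\Phi_j\in C^N(\Lambda_j)$, and its derivatives of orders $1,\dots,N$ are bounded by $\mb D_2$ on $\Lambda_j$.
\end{enumerate}
\end{assumption}

Throughout, $n\ge2$, and Assumption \ref{ass} is in force with $\mb D_1,\mb D_2>0$ and a sufficiently large $N=N(n)$. We say that
\begin{equation}\label{eq:main}
\|uv\|_{L^q_tL^r_x(\RR^{1+n})}\le C\|u\|_{X_{\Phi_1}}\|v\|_{Y_{\Phi_2}}
\end{equation}
\emph{holds on $X\times Y$} if it holds for all $u\in X_{\Phi_1}$, $v\in Y_{\Phi_2}$ with $\supp\widehat u(t)\subset\Lambda_1^*$ and $\supp\widehat v(t)\subset\Lambda_2^*$. In all our positive results, $C$ depends only on $n$, the exponents, and $\mb D_1,\mb D_2,\mb R_0$. Our first result concerns the endpoint of \eqref{eq:free-intro}.

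\begin{theorem}\label{thm:endpoint}
Let $q=r=p=\frac{n+3}{n+1}$ and $2\le a,b<\infty$, and suppose that $\Lambda_1^*,\Lambda_2^*$ have nonempty interior. Then \eqref{eq:main} holds on $U^a\times U^b$ if and only if
\[
\frac1a+\frac1b\ge\frac1p\qquad\text{and}\qquad\max\{a,b\}\le\frac{n+3}2,
\]
and it holds on $V^a\times V^b$ if and only if both inequalities are strict.
\end{theorem}

The case $V^2\times V^2$ answers the question in \cite[Remark 5.1]{CH}. In dimensions two and three there is a single strongest estimate, namely
\[
\|uv\|_{L^{5/3}(\RR^{1+2})}\lesssim\|u\|_{U^{5/2}_{\Phi_1}}\|v\|_{U^{5/2}_{\Phi_2}},\qquad
\|uv\|_{L^{3/2}(\RR^{1+3})}\lesssim\|u\|_{U^{3}_{\Phi_1}}\|v\|_{U^{3}_{\Phi_2}}.
\]

For general $q$ and $r$ the range depends on the ranks of the Hessians, which are at least $n-1$ by Lemma \ref{lem:det} below. We therefore introduce numbers $d_j\in\{n-1,n\}$. The choice $d_j=n-1$ is always \emph{permitted}, and $d_j=n$ is permitted if $|\det\nabla^2\Phi_j|\ge\mb D_1$ on $\Lambda_j$. Let
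\begin{equation}\label{eq:range}
1<q<\infty,\qquad1\le r\le\infty,\qquad2\le a,b<\infty,\qquad\rho=\min\big\{1-\tfrac1r,\tfrac12\big\},
\end{equation}
and consider the conditions
\begin{gather}
\frac1q\le\frac{n+1}2\rho,\tag{C1}\label{C1}\\
\frac1q\le\frac1a+\frac1b,\tag{C2}\label{C2}\\
\frac1q\le\frac{d_2}2\rho+\frac{n+1-d_2}{2a},\qquad\frac1q\le\frac{d_1}2\rho+\frac{n+1-d_1}{2b}.\tag{C3}\label{C3}
\end{gather}
We refer to equality in \eqref{C1} as the \emph{critical line}. The exponents are \emph{exceptional} if $n=3$, $r\ge2$, \eqref{C2} is an equality, and either $b=d_2=2$ or $a=d_1=2$. This case reflects the failure of the $L^2_tL^\infty_x$ Strichartz estimate for the wave equation in $\RR^{1+3}$.

\begin{theorem}\label{thm:main}
Let $d_1,d_2$ be permitted, and assume \eqref{eq:range} and \eqref{C1}--\eqref{C3}.
\begin{enumerate}
\item[(i)] If the exponents are not exceptional, then \eqref{eq:main} holds on $U^a\times U^b$.
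\item[(ii)] Suppose that \eqref{C2} is strict. Then $U^a$ can be replaced by $V^a$ if \eqref{C1} is strict or $a<\frac1\rho$. Likewise, $U^b$ can be replaced by $V^b$ if \eqref{C1} is strict or $b<\frac1\rho$. The two replacements can be made simultaneously.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:sharp}
Assume \eqref{eq:range}, and suppose that $\Lambda_j^*$ contains a ball on which $\nabla^2\Phi_j$ has rank $d_j$, $j=1,2$. If $n=2$ and $q<2<r$, suppose also that $d_1=d_2=1$. Let $X\in\{U^a,V^a\}$ and $Y\in\{U^b,V^b\}$. If \eqref{eq:main} holds on $X\times Y$, then the exponents satisfy all the conditions which Theorem \ref{thm:main} requires for $X\times Y$.
\end{theorem}

Suitable pieces of the cone satisfy Assumption \ref{ass} \cite[Section 2.2]{CH} and have Hessians of rank $n-1$. Hence Theorem \ref{thm:main} with $d_1=d_2=n-1$ is the complete list of estimates in the range \eqref{eq:range} which follow from Assumption \ref{ass}. With $d_1=d_2=n$ it gives the larger sharp range for Schr\"odinger and Klein-Gordon waves, unless $n=2$ and $q<2<r$. For $V^2\times V^2$ we obtain all of \eqref{C1} except for $n=2$, $q=\frac43$, $r\ge2$, which extends \cite[Corollary 6.1]{CH}. Theorem \ref{thm:endpoint} is a special case of the other two theorems. Indeed, on the critical line \eqref{C3} reads $a,b\le\frac1\rho$ for either value of $d_j$, and every open subset of $\Lambda_j$ contains a ball on which the Hessian has constant rank.

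Two cases are left open here. For $q=1$, the examples in Subsection \ref{subsect:C2} leave $U^2\times U^2$ as the only candidate, and we do not treat it. For $n=2$ and $q<2<r$, we do not determine how much can be gained from a non-degenerate Hessian.

We now compare with earlier work. For free waves and general phases, \eqref{eq:free-intro} is due to Lee--Vargas \cite{LV10} and Bejenaru \cite{Bej}. The endpoint was obtained by Tao \cite{Tao01} for the cone, and by J.~Lee \cite{Lee} and Yang \cite{Yang} for the paraboloid. Mixed norms were studied in \cite{LV08}, and the critical line, without its extreme point, was reached by Temur \cite{Tem13} for the cone and by Yang \cite{Yang} for the paraboloid. A recent multilinear theorem of Temur \cite{Tem26} includes the free estimate at $q=r=\frac{n+3}{n+1}$ for general smooth surfaces, under an additional signature condition if $n$ is odd. We need the free estimate on the critical line under Assumption \ref{ass} alone, and give a short proof in Section \ref{sect:free}.

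Bilinear restriction estimates in variation spaces go back to Sterbenz--Tataru \cite[Lemma 5.7]{ST}; see \cite{BBC} for a recent trilinear result. Vector-valued free estimates pass to $U^2$ \cite[Remark 5.2]{CH} and can then be interpolated with the energy bound. This argument is confined to $a,b\le2q$, which for $n\ge4$ is smaller than the bound $\frac{n+3}2$ in Theorem \ref{thm:endpoint}. The strongest previous result we know of is due to Candy \cite[Theorem 1.7]{Candy}. It gives \eqref{eq:main} on $U^a\times U^b$ if $1\le q,r\le2$, \eqref{C1} is strict, and
\[
\frac2{(n+1)q}<\frac1b\le\frac1a\le\frac12,\qquad\frac1a+\frac1b\ge\frac1{\min\{q,r\}}.
\]
Interpolation with the Strichartz estimates enlarges this range, but does not reach the exponents of Theorem \ref{thm:endpoint}. Candy also tracks the constant for waves at different frequency scales, whereas we work at unit scale as in \cite{CH}.

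Our proof uses no wave packets. We dualise \eqref{eq:main} to a bound for an operator on $L^2(\RR^n)$, and show that the contributions of separated time intervals are almost orthogonal. After a change of variables, this is the classical $L^2$ smoothing property of a generalised Radon transform, whose rotational curvature is controlled by Assumption \ref{ass}. The rest of the argument takes place on the time axis.

The paper is organised as follows. Section \ref{sect:disp} contains the almost orthogonality estimate, and Section \ref{sect:free} treats free waves. Parts (i) and (ii) of Theorem \ref{thm:main} are proved in Sections \ref{sect:U} and \ref{sect:V}. The examples which give Theorem \ref{thm:sharp} are in Section \ref{sect:counter}.

\section{On Assumption \ref{ass}: A Bilinear Dispersive Inequality}\label{sect:disp}

\subsection{Notation and Setup}
We write $\|\cdot\|$ for the norm of $L^2(\RR^n)$ and for the operator norm on this space. Bounded intervals are closed on the left and open on the right, and $cI$ is the concentric dilate of $I$. Given $t_0\in\RR$, the \emph{dyadic intervals about $t_0$} are
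\[
I_k^+=t_0+[2^k,2^{k+1}),\qquad I_k^-=t_0+[-2^{k+1},-2^k),\qquad k\in\ZZ.
\]

Fix smooth cutoffs $0\le\chi_j\le1$, equal to $1$ on $\Lambda_j^*$ and supported in its $\frac1{2\mb R_0}$-neighbourhood, with derivatives bounded in terms of $\mb R_0$. Let $S_j(t)=\chi_j(-i\nabla)e^{it\Phi_j(-i\nabla)}$. For $f:\RR\to L^2$ we write $S_jf$ for $t\mapsto S_j(t)f(t)$, and we regard elements of $L^2$ as constant functions of time. To prove \eqref{eq:main} it suffices to bound $S_1f\,S_2g$ by $\|f\|_X\|g\|_Y$. By Bernstein's inequality, such a bound for one value of $r$ implies it for all larger values. In Sections \ref{sect:disp}--\ref{sect:V} we therefore take $1<r\le2$, so that $\rho=\frac1{r'}$.

Let $Z=L^{q'}_tL^{r'}_x$. Test functions $F$ always vanish outside a bounded time interval, and ``supported in $I$'' refers to the time variable. Define
\[
W(G)=\int_\RR S_2(t)^*G(t)\,dt,\qquad H(F)f=W(F\,S_1f).
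\]
For $g\in L^2$ we have $\lr{H(F)f,g}=\int F\,S_1f\,\overline{S_2g}\,dx\,dt$, and hence
\begin{equation}\label{eq:dual}
\|S_1f\,S_2g\|_{L^q_tL^r_x}=\sup_{\|F\|_Z\le1}|\lr{H(F)f,g}|.
\end{equation}
Here $f$ may depend on time. The norm and the adjoint of $H(F)$ always refer to its action on constant $f\in L^2$. Note that $H(F)^*$ has the same form as $H(\overline F)$ with the phases interchanged. If $F$ is supported in $I$, then H\"older's and Bernstein's inequalities give
\begin{equation}\label{eq:trivial}
\|H(F)f\|\le\|F\,S_1f\|_{L^1_tL^2_x}\lesssim|I|^{\frac1q}\|F\|_Z\|f\|_{L^\infty_tL^2_x}.
\end{equation}

We use the Cotlar--Stein lemma \cite[Chapter VII]{Stein} in the following form: if $\sum_l\|T_k^*T_l\|^{1/2}\le M$ and $\sum_l\|T_kT_l^*\|^{1/2}\le M$ for all $k$, then $\|\sum_kT_k\|\le M$.

\subsection{Rotational Curvature}

\begin{lemma}\label{lem:det}
Let $\{j,k\}=\{1,2\}$, let $\eta$ be an interior point of $\Lambda_j$, and let $\xi,\xi'$ be interior points of $\Lambda_k$. Put $z=\nabla\Phi_j(\eta)-\nabla\Phi_k(\xi)$ and $z'=\nabla\Phi_j(\eta)-\nabla\Phi_k(\xi')$. Then
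\[
\mc M=\begin{pmatrix}0&z^T\\z'&\nabla^2\Phi_j(\eta)\end{pmatrix}\qquad\text{satisfies}\qquad|\det\mc M|\gtrsim1.
\]
Moreover, $|\nabla^2\Phi_j(\eta)w|\gtrsim|w|$ for all $w\perp z$.
\end{lemma}

\begin{proof}
Write $B=\nabla^2\Phi_j(\eta)$ and $\mathfrak h=(\Phi_j(\eta)-\Phi_k(\xi),\eta-\xi)$. If $z\ne0$, then near $\eta$ the set $\Sigma_j(\mathfrak h)$ is a hypersurface with normal $z$ at $\eta$. Letting a second point tend to $\eta$ along it, we obtain from Assumption \ref{ass}(i) that
\begin{equation}\label{eq:wedge}
|Bw\wedge z'|\ge\mb D_1|w|\qquad\text{for all }w\perp z.
\end{equation}
Since $n\ge2$, the choice $\xi'=\xi$ shows that $z\neq0$ implies $|z|\gtrsim1$. By connectedness, either $|z|\gtrsim1$ for all interior $\eta,\xi$, or $z$ vanishes identically. In the second case both gradients equal the same constant and $\Sigma_j(\mathfrak h)$ contains a ball, contrary to Assumption \ref{ass}(i). Thus $|z|,|z'|\approx1$ and \eqref{eq:wedge} holds, which gives the last claim.

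Now let $(\tau,w)\in\RR^{1+n}$ and $E=|\mc M(\tau,w)|=|(z\cdot w,\tau z'+Bw)|$. Split $w=w_0+w_1$ with $w_0\perp z$ and $w_1\parallel z$. Then $|w_1|\lesssim E$. Next, $\mb D_1|w_0|\le|(\tau z'+Bw-Bw_1)\wedge z'|\lesssim E$, and finally $|\tau|\lesssim|\tau z'|\lesssim E$. So all singular values of $\mc M$ are $\gtrsim1$.
\end{proof}

We recall H\"ormander's theorem \cite{Hor}. If $\Psi$ is real and $|\det\nabla_x\nabla_y^T\Psi|\gtrsim1$ on the support of $m\in C_0^\infty(\RR^d\times\RR^d)$, then the operator with kernel $e^{i\lambda\Psi(x,y)}m(x,y)$ has norm $O(\lambda^{-d/2})$ on $L^2(\RR^d)$. Only finitely many derivatives are needed. The constant depends on the lower bound, on the size of the support, and on bounds for these derivatives in a neighbourhood of the support of fixed width. The following standard consequence holds with the same uniformity, cf.\ \cite[Chapter XI, \S3]{Stein}.

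\begin{lemma}\label{lem:radon}
Let $\beta\in C_0^\infty(\frac12,2)$ and $m\in C_0^\infty(\RR^n\times\RR^n)$. Let $\phi$ be real and of class $C^N$ near $\supp m$, with
\[
\left|\det\begin{pmatrix}0&\nabla_y^T\phi\\\nabla_x\phi&\nabla_x\nabla_y^T\phi\end{pmatrix}\right|\gtrsim1\quad\text{on }\supp m.
\]
Then for all $\lambda>0$ the operator $R_\lambda$ with kernel $m(x,y)\int e^{i\tau\phi(x,y)}\beta(\tau/\lambda)\,d\tau$ satisfies $\|R_\lambda\|\lesssim\lambda^{-\frac{n-1}2}$.
\end{lemma}

\begin{proof}
The kernel is $O(\lambda(1+\lambda|\phi|)^{-n})$. So we may assume that $\lambda\ge1$ and, after inserting a cutoff, that $|\phi|$ is small on $\supp m$. Fix a nonzero $\gamma\in C_0^\infty(\frac12,2)$ and set
\[
T_\lambda G(\tau_1,x)=\iint e^{i\lambda\tau_1\tau_2\phi(x,y)}\gamma(\tau_1)\beta(\tau_1\tau_2)m(x,y)G(\tau_2,y)\,d\tau_2\,dy.
\]
The mixed Hessian of the phase has determinant $(\tau_1\tau_2)^n$ times the determinant in the statement, with the entry $0$ replaced by $\phi$. Hence $T_\lambda$ has norm $O(\lambda^{-\frac{n+1}2})$ on $L^2(\RR^{1+n})$. For $G=\ind_{[1/4,4]}(\tau_2)g(y)$ we have $T_\lambda G=\frac{\gamma(\tau_1)}{\lambda\tau_1}R_\lambda g(x)$, and the claim follows.
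\end{proof}

\subsection{The Dispersive Inequality for Products}

\begin{proposition}\label{prop:disp}
If $F,F'$ are supported in sets of times at distance at least $D>0$, then
\[
\|H(F')^*H(F)\|\lesssim D^{-\frac{n-1}2}\|F\|_{L^2_{t,x}}\|F'\|_{L^2_{t,x}}.
\]
\end{proposition}

\begin{proof}
Let $f,f'\in L^2$, $G=F\,S_1f$ and $G'=F'S_1f'$. We have to estimate
\[
\lr{H(F)f,H(F')f'}=\iint\lr{S_2(t')S_2(t)^*G(t),G'(t')}\,dt\,dt'.
\]
Choose $\beta\in C_0^\infty(\frac12,2)$ with $\sum_{\lambda\in2^\ZZ}\beta(\tau/\lambda)=1$ for $\tau>0$, and let $J_\lambda^\pm$ be this integral with the factor $\beta(\pm(t'-t)/\lambda)$ inserted. It vanishes unless $\lambda\ge D/2$, so it suffices to show that
\begin{equation}\label{eq:Jlambda}
|J^\pm_\lambda|\lesssim\lambda^{-\frac{n-1}2}\|F\|_{L^2_{t,x}}\|F'\|_{L^2_{t,x}}\|f\|\|f'\|.
\end{equation}
We denote the space-time Fourier transform by a tilde and omit powers of $2\pi$. By Plancherel,
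\[
J_\lambda^\pm=\int_{\RR^{1+n}}K(\zeta)\widetilde G(\zeta)\overline{\widetilde{G'}(\zeta)}\,d\zeta,\qquad K(\zeta_0,\eta)=\chi_2(\eta)^2\int e^{\pm i\tau(\Phi_2(\eta)-\zeta_0)}\beta(\tau/\lambda)\,d\tau.
\]
With $\Gamma(\xi)=(\Phi_1(\xi),\xi)$ we have $\widetilde G(\zeta)=\int\widetilde F(\zeta-\Gamma(\xi))\chi_1(\xi)\widehat f(\xi)\,d\xi$, and similarly for $G'$ with a variable $\xi'$. The resulting triple integral converges absolutely. The substitution $\zeta=\mathfrak h+\Gamma(\xi)+\Gamma(\xi')$ pairs $F$ with $f'$ and $F'$ with $f$:
\[
J_\lambda^\pm=\int_{\RR^{1+n}}\iint\chi_1(\xi)\chi_1(\xi')K\big(\mathfrak h+\Gamma(\xi)+\Gamma(\xi')\big)P_{\mathfrak h}(\xi)P'_{\mathfrak h}(\xi')\,d\xi\,d\xi'\,d\mathfrak h,
\]
where, for $\xi,\xi'\in\supp\chi_1$,
\[
P_{\mathfrak h}(\xi)=\overline{\widetilde{F'}(\mathfrak h+\Gamma(\xi))}\,\widehat f(\xi),\qquad P'_{\mathfrak h}(\xi')=\widetilde F(\mathfrak h+\Gamma(\xi'))\,\overline{\widehat{f'}(\xi')}.
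\]
For fixed $\mathfrak h=(h_0,h)$, the kernel in $(\xi,\xi')$ is that of Lemma \ref{lem:radon} with
\[
\pm\phi=\Phi_2(h+\xi+\xi')-\Phi_1(\xi)-\Phi_1(\xi')-h_0,\qquad m=\chi_1(\xi)\chi_1(\xi')\chi_2(h+\xi+\xi')^2.
\]
The determinant condition is Lemma \ref{lem:det} at $\eta=h+\xi+\xi'$, and all bounds are uniform in $\mathfrak h$. Therefore $|J^\pm_\lambda|\lesssim\lambda^{-\frac{n-1}2}\int\|P_{\mathfrak h}\|\|P'_{\mathfrak h}\|\,d\mathfrak h$. By Fubini, $\int\|P_{\mathfrak h}\|^2d\mathfrak h\lesssim\|F'\|_{L^2_{t,x}}^2\|f\|^2$, and likewise for $P'_{\mathfrak h}$. Now \eqref{eq:Jlambda} follows from Cauchy--Schwarz.
\end{proof}

For $0\le\alpha\le\rho\le\frac12$ define
\begin{equation}\label{eq:sigma}
\sigma=\sigma(\alpha,\rho)=(n-1)\alpha+d_2(\rho-\alpha),\qquad\text{so that}\qquad\alpha+\frac\sigma2=\frac{d_2}2\rho+\frac{n+1-d_2}2\alpha.
\end{equation}

\begin{corollary}\label{cor:disp}
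Let $0\le\alpha\le\rho\le\frac12$, and let $F,F',D$ be as in Proposition \ref{prop:disp}. Then
\begin{equation}\label{eq:disp}
\|H(F')^*H(F)\|\lesssim D^{-\sigma}\|F\|_{L_t^{1/(1-\alpha)}L_x^{1/\rho}}\|F'\|_{L_t^{1/(1-\alpha)}L_x^{1/\rho}}.
\end{equation}
In particular, if $\frac1q=\alpha+\frac\sigma2<1$ and $F,F'$ are supported in intervals $I,J$, then
\begin{equation}\label{eq:pair}
\|H(F')^*H(F)\|\lesssim\Big(\frac{|I||J|}{\dist(I,J)^2}\Big)^{\frac\sigma2}\|F\|_Z\|F'\|_Z.
\end{equation}
If $\alpha=\rho$, the same bounds hold for $H(F)H(F')^*$.
\end{corollary}

\begin{proof}
For $(\alpha,\rho)=(0,0)$ we use $\|H(F)\|\le\|F\|_{L^1_tL^\infty_x}$, and $(\alpha,\rho)=(\frac12,\frac12)$ is Proposition \ref{prop:disp}. The Hessian of $\Phi_2$ has at least $d_2$ eigenvalues of modulus $\gtrsim1$, so stationary phase gives
\[
\|S_2(t')S_2(t)^*\|_{L^1\to L^\infty}\lesssim|t-t'|^{-d_2/2};
\]
see also \cite[Lemma 2.4]{CH}. Since $\|F\,S_1f\|_{L^1_{t,x}}\le\|F\|_{L^1_tL^2_x}\|f\|$, this proves the case $(\alpha,\rho)=(0,\frac12)$. Complex interpolation of the form $(F,F')\mapsto\lr{H(F)f,H(F')f'}$, with $f,f'$ and the two sets of times fixed, yields \eqref{eq:disp}. H\"older's inequality in time gives \eqref{eq:pair}. For $\alpha=\rho$ the exponent $\sigma$ does not involve $d_2$, so we may interchange the phases.
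\end{proof}

\section{Free Waves on the Critical Line}\label{sect:free}

The following proof splits the time axis where the norm of $F$ is halved, a device familiar from the Christ--Kiselev lemma \cite{CK}.

\begin{proposition}\label{prop:free}
Let $1<q<\infty$ and assume \eqref{C1}. Then $\|H(F)\|\lesssim\|F\|_Z$. Moreover, for $f,g\in L^2$ and the dyadic intervals about any point,
\begin{equation}\label{eq:lacunary}
\sum_{k\in\ZZ}\|S_1f\,S_2g\|_{L^q_t(I_k^\pm;L^r_x)}\lesssim\|f\|\|g\|.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:dual} and Bernstein's inequality we may assume that $\frac1q=\frac{n+1}2\rho$. Then \eqref{eq:pair} holds with $\alpha=\rho$ and $\sigma=(n-1)\rho>0$, for both positions of the adjoint. Fix $T$, and let $A$ be the supremum of $\|H(F)\|$ over all $F$ supported in $[-T,T]$ with $\|F\|_Z=1$. It is finite by \eqref{eq:trivial}.

Given such an $F$, choose $t_0$ so that the restrictions $F^\pm$ to $\{\pm(t-t_0)>0\}$ both have norm $2^{-1/q'}$. Put $H^\pm=H(F^\pm)$ and $H_k^\pm=H(\ind_{I_k^\pm}F)$. By \eqref{eq:trivial}, the series $H^\pm=\sum_kH_k^\pm$ converge absolutely. For fixed $m\in\ZZ$ let $T_k=(H_k^-)^*H^+_{k+m}$. Then \eqref{eq:pair} gives $\|T_k\|\lesssim2^{-\sigma|m|/2}$. If $|k-l|\ge2$, we can instead apply \eqref{eq:pair} to the two middle factors of $T_k^*T_l$ or $T_kT_l^*$, and bound each outer factor by $A$. Thus for all $k,l$,
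\[
\|T_k^*T_l\|+\|T_kT_l^*\|\lesssim\min\big\{2^{-\sigma|m|},(1+A)^22^{-\sigma|k-l|/2}\big\}\le(1+A)2^{-\sigma|m|/2}2^{-\sigma|k-l|/4}.
\]
The Cotlar--Stein lemma gives $\|\sum_kT_k\|\lesssim(1+A)^{1/2}2^{-\sigma|m|/4}$. Summing in $m$, we obtain $\|(H^-)^*H^+\|\lesssim(1+A)^{1/2}$. The same argument bounds $H^-(H^+)^*$. A second application of the Cotlar--Stein lemma, to the two operators $H^\pm$, yields
\[
\|H(F)\|\le\max_\pm\|H^\pm\|+C(1+A)^{\frac14}\le2^{-\frac1{q'}}A+C(1+A)^{\frac14}.
\]
Since $q'<\infty$, we conclude that $A\lesssim1$ uniformly in $T$.

Finally, let $F_k$ be supported in $I_k^\pm$ with $\|F_k\|_Z\le1$. We use the bound just proved for $|k-l|\le1$ and \eqref{eq:pair} for $|k-l|\ge2$. The Cotlar--Stein lemma then shows that every finite sum $\sum_kH(F_k)$ has norm $O(1)$. This is the dual form of \eqref{eq:lacunary}.
\end{proof}

\section{Transference to Atomic Spaces}\label{sect:U}

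The main step in the proof of Theorem \ref{thm:main} is an orthogonality estimate for arbitrary families of time intervals.

\begin{theorem}\label{thm:key}
Let $0<\alpha\le\rho\le\frac12$ and $\sigma=\sigma(\alpha,\rho)$, with $(\sigma,\rho)\ne(1,\frac12)$. Suppose that
\[
\frac1q=\alpha+\frac\sigma2<1,\qquad\frac1s=\frac12\min\{\sigma,1\}.
\]
Let $\mc I$ be a finite family of disjoint bounded intervals, and for $I\in\mc I$ let $f_I\in L^2$ and let $F_I$ be supported in $I$. Then
\begin{equation}\label{eq:key}
\Big\|\sum_{I\in\mc I}H(F_I)f_I\Big\|\lesssim\Big(\sum_{I\in\mc I}\|F_I\|_Z^{s'}\|f_I\|^{s'}\Big)^{\frac1{s'}}.
\end{equation}
\end{theorem}

\subsection{Initial Reductions}
By \eqref{eq:sigma}, condition \eqref{C1} holds, so Proposition \ref{prop:free} is available. Fix $\mc I$, and let $A<\infty$ be the best constant in \eqref{eq:key} for this family. We normalise $\|f_I\|=1$, write
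\[
w_I=H(F_I)f_I,\qquad c_I=\|F_I\|_Z,
\]
and assume that $\|c\|_{\ell^{s'}}=1$. As $s'\le2$, we also have $\|c\|_{\ell^2}\le1$. We shall prove that
\begin{equation}\label{eq:goal}
\sum_{I,J\in\mc I}\lr{w_I,w_J}\lesssim1+A.
\end{equation}
This gives $A^2\lesssim1+A$ and hence the theorem. The terms $I=J$ contribute $O(1)$ by Proposition \ref{prop:free}.

For intervals $Q,Q'$ of the standard dyadic grid, write $Q\sim Q'$ if they have the same length and are not adjacent, but have adjacent parents. Each $Q$ has three such partners, and $|Q|\le\dist(Q,Q')\le2|Q|$. The squares $Q\times Q'$ with $Q\sim Q'$ partition $\{(t,t')\mid t\ne t'\}$. Let $t_I$ be the midpoint of $I$, and set
\[
\mc I_Q=\{I\in\mc I\mid t_I\in Q,\ |I|\le\tfrac12|Q|\},\qquad w_Q=\sum_{I\in\mc I_Q}w_I.
\]
The intervals in $\mc I_Q$ lie in $2Q$. We call $(I,J)$ a \emph{far} pair if it belongs to $\mc I_Q\times\mc I_{Q'}$ for some $Q\sim Q'$. In that case $|t-t'|\approx|Q|$ on $I\times J$. The far pairs contribute exactly
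\[
\mc F=\sum_{Q\sim Q'}\lr{w_Q,w_{Q'}}
\]
to \eqref{eq:goal}. Every other pair $I\ne J$ satisfies $\dist(I,J)\le8\max\{|I|,|J|\}$, and we call it \emph{near}.

\subsection{Near Interactions}
Let $\mc N$ be the set of pairs $(I,J)$ such that $J$ lies to the right of $I$, $|J|\le|I|$, and $\dist(I,J)\le8|I|$. Note that then $J\subset19I$. We prove that
\begin{equation}\label{eq:near}
\sum_{(I,J)\in\mc N}|\lr{w_I,w_J}|\lesssim1+A.
\end{equation}
The mirror image of the argument treats the pairs in which the shorter interval lies on the left, so this accounts for all near pairs.

For $\ell\ge0$, let $\mc J_\ell(I)$ be the set of $J$ with $(I,J)\in\mc N$ for which exactly $\ell$ intervals $I'$ between $I$ and $J$ satisfy $(I',J)\in\mc N$. For fixed $\ell$, each $J$ belongs to at most one of the sets $\mc J_\ell(I)$. Hence the numbers $\gamma_{I,\ell}=\|c\|_{\ell^{s'}(\mc J_\ell(I))}$ satisfy $\sum_I\gamma_{I,\ell}^2\le1$. By Cauchy--Schwarz, \eqref{eq:near} follows from
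\begin{equation}\label{eq:near2}
\sum_{J\in\mc J_\ell(I)}|\lr{w_I,w_J}|\lesssim(1+A)(1+\ell)^{-2}c_I\gamma_{I,\ell}.
\end{equation}

Fix $I$ and $\ell$. Choose unimodular $\epsilon_J$ so that the left side of \eqref{eq:near2} equals $\lr{w_I,g}$, where $g=\sum_{J\in\mc J_\ell(I)}\epsilon_Jw_J$. With the dyadic intervals about the right endpoint of $I$, put
\[
y_k=\|S_1f_I\,S_2g\|_{L^q_t(I_k^-;L^r_x)}.
\]
Then $\lr{w_I,g}\le c_I\|y\|_{\ell^q}$. By \eqref{eq:lacunary} and the definition of $A$,
\begin{equation}\label{eq:y1}
\|y\|_{\ell^1}\lesssim\|g\|\le A\gamma_{I,\ell}.
\end{equation}
This proves \eqref{eq:near2} for $\ell=0$.

Let $\ell\ge1$, and let $\mc J^m$ consist of the $J\in\mc J_\ell(I)$ with $2^m\le\dist(I,J)<2^{m+1}$. These sets exhaust $\mc J_\ell(I)$, and $|J|<2^{m+1}$ on $\mc J^m$, because an interval at least as long as $J$ separates $J$ from $I$. On each $J\in\mc J^m$ we have $\sum_{I'}\ind_{19I'}\ge\ell$, where $I'$ runs over the members of $\mc I$ contained in $\sup I+[0,2^{m+1}]$. By duality and the Hardy--Littlewood maximal theorem,
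\[
\Big\|\sum_{I'}\ind_{19I'}\Big\|_{L^M}^M\lesssim_M\Big\|\sum_{I'}\ind_{I'}\Big\|_{L^M}^M\lesssim2^m,\qquad1\le M<\infty.
\]
Chebyshev's inequality now gives $\sum_{J\in\mc J^m}|J|\lesssim_M\ell^{-M}2^m$. We estimate $y_k$ by \eqref{eq:dual} and \eqref{eq:pair}, and then use $\frac\sigma2\ge\frac1s$ and H\"older's inequality:
\[
y_k\lesssim\sum_m2^{-\sigma|k-m|/2}\sum_{J\in\mc J^m}c_J\Big(\frac{|J|}{2^m}\Big)^{\frac\sigma2}\lesssim\gamma_{I,\ell}\sup_m\Big(\sum_{J\in\mc J^m}\frac{|J|}{2^m}\Big)^{\frac1s}\lesssim_M\ell^{-\frac Ms}\gamma_{I,\ell}.
\]
Take $M=2sq'$. Then \eqref{eq:y1} and $\|y\|_{\ell^q}\le\|y\|_{\ell^1}^{1/q}\|y\|_{\ell^\infty}^{1/q'}$ give \eqref{eq:near2}.

\subsection{Far Interactions for $\sigma\ne1$}
It remains to show that $|\mc F|\lesssim1$. If $\sigma<1$, let $h=\sum_Ic_I|I|^{-1/s'}\ind_I$. Then $\|h\|_{L^{s'}}=1$ and $\frac1{s'}=1-\frac\sigma2$. By \eqref{eq:pair} and the Hardy--Littlewood--Sobolev inequality,
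\[
|\mc F|\lesssim\iint\frac{h(t)h(t')}{|t-t'|^\sigma}\,dt\,dt'\lesssim1.
\]
If $\sigma>1$, then \eqref{eq:pair}, Cauchy--Schwarz and $\sum_{I\in\mc I_Q}|I|\le2|Q|$ give
\[
|\mc F|\lesssim\sum_Q\Big(\sum_{I\in\mc I_Q}c_I\Big(\frac{|I|}{|Q|}\Big)^{\frac\sigma2}\Big)^2\lesssim\sum_Ic_I^2\sum_{Q:\,I\in\mc I_Q}\Big(\frac{|I|}{|Q|}\Big)^{\sigma-1}\lesssim1.
\]

\subsection{Far Interactions for $\sigma=1$}
Here we adapt the endpoint argument of Keel and Tao \cite{KeT}. Their decomposition of the test function by its own size does not apply directly, since $F_I(t)\in L^{r'}_x$ with $r'>2$. We decompose according to the size of the waves $u_I=S_1f_I$ instead, which leads to weighted $L^2$ spaces.

By hypothesis $\rho<\frac12$, so $\kappa=\frac1{2\rho}>1$. Put $\theta=\frac\alpha\rho$ and $G=\sum_IF_Iu_I$. For $\mu\in2^\ZZ$, let $G_\mu$ be the restriction of $G$ to
\[
\bigcup_{I\in\mc I}\big\{(t,x)\in I\times\RR^n\ \big|\ \mu^{-\kappa}\le|I|^\theta|u_I(t,x)|^2<(\mu/2)^{-\kappa}\big\}.
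\]
Then $G=\sum_\mu G_\mu$ in $L^1_tL^2_x$. In this subsection $\|\cdot\|_2$ is the norm of $L^2_{t,x}$. Since $\frac1{q'}=\frac12-\alpha$ and $\|u_I(t)\|\le1$, H\"older's inequality in $x$ and then in $t$ gives
\begin{equation}\label{eq:weighted}
\sum_\mu\mu\|G_\mu\|_2^2\lesssim\sum_I|I|^{-2\alpha}\iint|F_I|^2|u_I|^{2-4\rho}\,dx\,dt\le\sum_I|I|^{-2\alpha}\|F_I\|_{L^2_tL^{r'}_x}^2\le\sum_Ic_I^2\le1.
\end{equation}

As $\sigma(\alpha,\rho)$ is linear, we have $\sigma(\frac\theta2,\frac12)=\kappa$. Let $P\subset I$ and $P'\subset J$ be intervals at distance at least $D$, where $I,J\in\mc I$ may coincide. Where $G_\mu\neq0$ we have $|F_I|\le\mu^{\kappa/2}|I|^{\theta/2}|G_\mu|$. We apply \eqref{eq:disp} with parameters $(\frac\theta2,\frac12)$ and use H\"older's inequality in time, which costs $(|I||J|)^{(1-\theta)/2}$. The result is
\begin{equation}\label{eq:level}
|\lr{W(\ind_PG_\mu),W(\ind_{P'}G_\nu)}|\lesssim\Big(\frac{\mu\nu}{D^2}\Big)^{\frac\kappa2}|I|^{\frac12}|J|^{\frac12}\|\ind_PG_\mu\|_2\|\ind_{P'}G_\nu\|_2.
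\end{equation}
Let $G_{\mu,Q}=\sum_{I\in\mc I_Q}\ind_IG_\mu$, so that $w_Q=\sum_\mu W(G_{\mu,Q})$. If $Q\sim Q'$ and $R=|Q|$, then summing \eqref{eq:level} over $I,J$ gives
\begin{equation}\label{eq:KT1}
|\lr{W(G_{\mu,Q}),W(G_{\nu,Q'})}|\lesssim R\Big(\frac{\mu\nu}{R^2}\Big)^{\frac\kappa2}\|G_{\mu,Q}\|_2\|G_{\nu,Q'}\|_2.
\end{equation}
We claim that also
\begin{equation}\label{eq:KT2}
\|W(G_{\mu,Q})\|\lesssim R^{\frac12}\min\Big\{1,\frac\mu R\Big\}^\epsilon\|G_{\mu,Q}\|_2,\qquad\epsilon=\frac\kappa{2(\kappa+2)}.
\end{equation}
For $\mu\ge R$ this follows from $\|W(G_{\mu,Q})\|\le\|G_{\mu,Q}\|_{L^1_tL^2_x}$. For $\mu<R$, cover $2Q$ by $O(R/L)$ consecutive intervals $P$ of length $L=R(\mu/R)^{2\epsilon}$, and expand $\|W(G_{\mu,Q})\|^2$. By the same trivial bound, equal or adjacent intervals contribute $O(L\|G_{\mu,Q}\|_2^2)$. By \eqref{eq:level}, the other pairs contribute at most a constant times
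\[
\Big(\frac\mu L\Big)^\kappa\Big(\sum_P\sum_{I\in\mc I_Q}|I|^{\frac12}\|\ind_{P\cap I}G_\mu\|_2\Big)^2\lesssim\Big(\frac\mu L\Big)^\kappa\frac{R^2}L\|G_{\mu,Q}\|_2^2=L\|G_{\mu,Q}\|_2^2.
\]
This proves \eqref{eq:KT2}.

Now write $\mu=2^jR$ and $\nu=2^kR$. Together, \eqref{eq:KT1} and \eqref{eq:KT2} give
\[
|\lr{W(G_{\mu,Q}),W(G_{\nu,Q'})}|\lesssim2^{\min\{\frac\kappa2(j+k),\,\epsilon j,\,\epsilon k\}-\frac12(j+k)}\,\mu^{\frac12}\|G_{\mu,Q}\|_2\,\nu^{\frac12}\|G_{\nu,Q'}\|_2.
\]
Since $0<\epsilon<1<\kappa$, the point $(\frac12,\frac12)$ is interior to the triangle with vertices $(\frac\kappa2,\frac\kappa2)$, $(\epsilon,0)$, $(0,\epsilon)$. So the exponent is at most $-\delta(|j|+|k|)$ for some $\delta>0$. For fixed $j$, the value $\mu=2^j|Q|$ determines $|Q|$, and the families $\mc I_Q$ with a given $|Q|$ are disjoint. Hence \eqref{eq:weighted} implies that
\[
\sum_Q2^j|Q|\,\|G_{2^j|Q|,Q}\|_2^2\lesssim1.
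\]
We sum over $Q\sim Q'$ by Cauchy--Schwarz, and then over $j,k$, to obtain $|\mc F|\lesssim1$. This completes the proof of \eqref{eq:goal} and of Theorem \ref{thm:key}.\qed

\subsection{Proof of Theorem \ref{thm:main}(i)}
We first allow only one of the two profiles to vary.

\begin{corollary}\label{cor:onesided}
Assume \eqref{eq:range}, \eqref{C1}, the first inequality in \eqref{C3}, and $\frac1q\le\frac1a+\frac12$. If $n=3$, $d_2=2$ and $\rho=\frac12$, assume that the last inequality is strict. Then
\[
\|S_1f\,S_2g\|_{L^q_tL^r_x}\lesssim\|f\|_{U^a}\|g\|\qquad\text{for all }f\in U^a,\ g\in L^2.
\]
\end{corollary}

\begin{proof}
Put $\alpha=\min\{\rho,\frac1a\}$. By \eqref{eq:sigma}, condition \eqref{C1} and the first inequality in \eqref{C3} together say that $\frac1q\le\alpha+\frac\sigma2$. The right side is continuous in $\rho$ and vanishes at $\rho=0$. By Bernstein's inequality we may therefore decrease $r$, adjusting $\rho,\alpha,\sigma$ accordingly, until equality holds.

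Suppose that now $(\sigma,\rho)=(1,\frac12)$. Then $\frac1q=\frac1a+\frac12$, and $q>1$ gives $0<\alpha<\frac12$. Thus $1$ is a proper convex combination of $\frac{n-1}2$ and $\frac{d_2}2$, which forces $d_2=n-1=2$. This case was excluded, so Theorem \ref{thm:key} applies.

We have $\frac1q\le\frac1a+\frac1s$, because $\alpha\le\frac1a$ if $\sigma\le1$, and by hypothesis if $\sigma>1$. Equivalently, $\frac1{s'}\le\frac1{q'}+\frac1a$. For an atom $f=\sum_I\ind_If_I$, we apply \eqref{eq:key} with $F_I=\ind_IF$, truncating the unbounded intervals. H\"older's inequality gives $\|H(F)f\|\lesssim\|F\|_Z$, and \eqref{eq:dual} completes the proof.
\end{proof}

Under the hypotheses of Theorem \ref{thm:main}(i), Corollary \ref{cor:onesided} applies, and so does its counterpart with the phases interchanged. Let $f=\sum_I\ind_If_I$ be a $U^a$ atom and $g=\sum_J\ind_Jg_J$ a $U^b$ atom, both restricted to $[-T,T)$. If $I$ meets $J$, then one of the two intervals contains the left endpoint of the other. Consequently,
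\begin{align*}
\|S_1f\,S_2g\|_{L^q_tL^r_x}^q&\le\sum_J\Big\|\sum_{I:\,\inf I\in J}\ind_IS_1f_I\,S_2g_J\Big\|_{L^q_tL^r_x}^q+\sum_I\Big\|\sum_{J:\,\inf J\in I}\ind_JS_1f_I\,S_2g_J\Big\|_{L^q_tL^r_x}^q\\
&\lesssim\sum_J\|g_J\|^q\Big(\sum_{I:\,\inf I\in J}\|f_I\|^a\Big)^{\frac qa}+\sum_I\|f_I\|^q\Big(\sum_{J:\,\inf J\in I}\|g_J\|^b\Big)^{\frac qb}.
\end{align*}
By \eqref{C2} and H\"older's inequality this is $O(1)$, uniformly in $T$.\qed

\section{Transference to Variation Norms}\label{sect:V}

When all conditions involving $a$ are strict, the estimate for $V^a$ follows from the embedding $V^a\subset U^{\tilde a}$. The point of this section is that, off the critical line, $V^a$ is also admissible when \eqref{C3} is an equality.

We use the decomposition of \cite[Lemma 6.4]{KT} and \cite[Proposition 2.5]{HHK}: if $\|f\|_{V^a}\lesssim1$, then
\begin{equation}\label{eq:Vdecomp}
f=\sum_{k\ge0}f_k,\qquad f_k\text{ a step function with }O(2^k)\text{ steps},\qquad\sup_t\|f_k(t)\|\lesssim2^{-k/a}.
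\end{equation}

\subsection{One Varying Profile}
Throughout this subsection we assume that
\begin{equation}\label{eq:face}
\alpha=\frac1a<\rho,\qquad\sigma=\sigma(\alpha,\rho)<1,\qquad\frac1q=\alpha+\frac\sigma2.
\end{equation}
We first extend \eqref{eq:pair}, with a smaller exponent, to profiles in $V^a$.

\begin{lemma}\label{lem:Vdisp}
There exists $\delta>0$ such that, for all $F,F'$ supported in intervals $I,J$ and all step functions $f,f'$,
\[
|\lr{H(F)f,H(F')f'}|\lesssim\Theta^\delta\|F\|_Z\|F'\|_Z\|f\|_{V^a}\|f'\|_{V^a},\qquad\Theta=\frac{|I||J|}{\dist(I,J)^2}.
\]
\end{lemma}

\begin{proof}
Normalise the four norms to be $1$, and decompose $f,f'$ by \eqref{eq:Vdecomp}. Let $\vartheta=\frac{n+1-d_2}2$, $x=2^k|I|^{-\vartheta}$ and $y=2^l|J|^{-\vartheta}$. Fix a small $\tau>0$. By \eqref{eq:sigma}, the conditions \eqref{eq:face} persist when $\alpha$ and $\frac1q$ are replaced by $\alpha\pm\tau$ and $\frac1q\pm\vartheta\tau$. The values of $f_k$ have $\ell^{1/(\alpha\pm\tau)}$ norm $O(2^{\pm k\tau})$.

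We apply Corollary \ref{cor:onesided} with $\alpha$, and also with $\alpha-\tau$ followed by H\"older's inequality on $I$. This gives
\[
\|H(F)f_k\|\lesssim\min\{1,x^{-\tau}\},\qquad\text{and likewise}\qquad\|H(F')f'_l\|\lesssim\min\{1,y^{-\tau}\}.
\]
Next, we apply \eqref{eq:disp} with $\alpha+\tau$ and $\tilde\sigma=\sigma(\alpha+\tau,\rho)$ to each pair of steps of $f_k$ and $f_l'$, and sum by H\"older's inequality. Since $\|F\|_{L_t^{1/(1-\alpha-\tau)}L^{r'}_x}\le|I|^{\frac{\tilde\sigma}2-\vartheta\tau}$, we obtain
\[
|\lr{H(F)f_k,H(F')f'_l}|\lesssim\Theta^{\frac{\tilde\sigma}2}(xy)^\tau.
\]
The geometric mean of these two bounds for the inner product, with weights $\frac23$ and $\frac13$, is
\[
\Theta^{\frac{\tilde\sigma}6}\min\{x,x^{-1}\}^{\frac\tau3}\min\{y,y^{-1}\}^{\frac\tau3}.
\]
Summing in $k$ and $l$ proves the lemma.
\end{proof}

\begin{proposition}\label{prop:Vonesided}
Assume \eqref{eq:face}. Then $\|H(F)f\|\lesssim\|F\|_Z\|f\|_{V^a}$ for all step functions $f$.
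\end{proposition}

\begin{proof}
Fix $T$. Let $A$ be the best constant in $\|H(F)f\|\le A\|F\|_Z|f|_{V^a}$, for $F$ supported in $[-T,T]$ and step functions $f$ which vanish at some point. It is finite by \eqref{eq:trivial}. Constant profiles are covered by Proposition \ref{prop:free}, so it suffices to prove that $A\lesssim1$.

Take such $F,f$ with $\|F\|_Z=|f|_{V^a}=1$, and split $F=F^-+F^+$ at a time $t_0$ with $\|F^\pm\|_Z=2^{-1/q'}$. Put
\[
f^-(t)=f(\min\{t,t_0\})-f(t_0),\qquad f^+(t)=f(\max\{t,t_0\})-f(t_0),\qquad w^\pm=H(F^\pm)f^\pm.
\]
Then $H(F)f=H(F)(f(t_0))+w^-+w^+$, and the first term is $O(1)$. Since $|f^-|_{V^a}^a+|f^+|_{V^a}^a\le1$, we have
\begin{equation}\label{eq:Vdiag}
\|w^-\|^2+\|w^+\|^2\le2^{-\frac2{q'}}2^{1-\frac2a}A^2=2^{\sigma-1}A^2.
\end{equation}

To estimate $\lr{w^-,w^+}$ we use the dyadic intervals $I_k^\pm$ about $t_0$. For a function $h$ of time, let $Eh$ be equal on each $I_k^\pm$ to the value of $h$ at the left endpoint of that interval. Write $w^\pm=w^\pm_1+w^\pm_2$ with $w_1^\pm=H(F^\pm)Ef^\pm$.

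On $I_k^\pm$, the $V^a$ norm of $f^\pm-Ef^\pm$ is $O(v_k^\pm)$, where $v_k^\pm$ is the $a$-variation of $f$ on $I_k^\pm$. We have $\sum_k(v_k^\pm)^a\le1$ and $\frac1{q'}+\frac1a>\frac12$. Hence the numbers $c_k^\pm=\|\ind_{I_k^\pm}F\|_Zv_k^\pm$ satisfy $\|c^\pm\|_{\ell^2}\le1$, and Lemma \ref{lem:Vdisp} gives
\[
|\lr{w_2^-,w_2^+}|\lesssim\sum_{k,l}2^{-\delta|k-l|}c_k^-c_l^+\lesssim1.
\]

For $w_1^\pm$, decompose $f^\pm=\sum_mf_m$ by \eqref{eq:Vdecomp}. On the relevant half-line, $Ef_m$ has $O(2^m)$ consecutive steps $K_1,K_2,\dots$, each of which is a union of intervals $I_k^\pm$. Let $F_i=\ind_{K_i}F^\pm$. Then
\[
\|H(F_j)^*H(F_i)\|\lesssim2^{-\sigma|i-j|/2}\|F_i\|_Z\|F_j\|_Z.
\]
For $|i-j|\le1$ this is Proposition \ref{prop:free}. Otherwise we sum the bound $2^{-\sigma|k-l|/2}$ from \eqref{eq:pair} over $I_k^\pm\subset K_i$ and $I_l^\pm\subset K_j$, where $k$ and $l$ run over two intervals of integers at distance at least $|i-j|$. By Schur's test and H\"older's inequality,
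\[
\|H(F^\pm)Ef_m\|\lesssim2^{-\frac ma}\Big(\sum_i\|F_i\|_Z^2\Big)^{\frac12}\lesssim2^{-\frac ma}2^{m\max\{0,\frac12-\frac1{q'}\}}.
\]
This is summable in $m$, so $\|w_1^\pm\|\lesssim1$.

As $\|w^\pm\|\le A$, we conclude that $|\lr{w^-,w^+}|\lesssim1+A$. Together with \eqref{eq:Vdiag}, this yields
\[
A\le C+\big(2^{\sigma-1}A^2+C(1+A)\big)^{\frac12}.
\]
Since $\sigma<1$, it follows that $A\lesssim1$ uniformly in $T$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(ii)}
Suppose first that \eqref{C1} is an equality. If $a<\frac1\rho$, then all conditions involving $a$ are strict. So we may increase $a$ slightly, apply part (i), and use $V^a\subset U^{\tilde a}$. The same can be done with $b$, or with both.

Now suppose that \eqref{C1} and \eqref{C2} are strict. It suffices to prove the estimate on $V^a\times V^b$. Right continuous functions are pointwise limits of step functions obtained by sampling, and sampling does not increase the variation norms. By Fatou's lemma we may therefore restrict to step functions.

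We first note that the estimate holds on $V^a\times L^2$, that is, when $g$ is constant. Indeed, $\frac1q<\frac1a+\frac12$. If the first inequality in \eqref{C3} is strict, we use Corollary \ref{cor:onesided} with a slightly larger $a$. If it is an equality, then \eqref{eq:face} holds and we use Proposition \ref{prop:Vonesided}. By symmetry, the estimate also holds on $L^2\times V^b$.

We combine these two bounds by a bisection argument in the spirit of Young \cite{Young}. Let $B<\infty$ be the best constant in
\[
\|S_1f\,S_2g\|_{L^q_t([-T,T];L^r_x)}\le B|f|_{V^a}|g|_{V^b}
\]
for step functions $f,g$ which each vanish at some point. Let $|f|_{V^a}=|g|_{V^b}=1$, and let $t_0$ be the first jump of $f$ at which its $a$-variation on $(-\infty,t_0]$ exceeds $2^{-1/a}$. Then its $a$-variation on each of $J_-=(-\infty,t_0)$ and $J_+=[t_0,\infty)$ is at most $2^{-1/a}$. The $b$-variations $v_\pm$ of $g$ on $J_\pm$ satisfy $v_-^b+v_+^b\le1$.

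On $J_\pm$, subtract from $f$ and $g$ their values at one point of $J_\pm$. The terms containing a constant profile are $O(1)$ by the previous two bounds. The remainders extend to $\RR$ without increasing their variation, so the definition of $B$ applies to their product. Hence
\[
B\le C+2^{-\frac1a}B\sup_{v_-^b+v_+^b\le1}(v_-^q+v_+^q)^{\frac1q}=C+2^{-\frac1a+\max\{0,\frac1q-\frac1b\}}B.
\]
The exponent is negative because \eqref{C2} is strict. Thus $B\lesssim1$ uniformly in $T$.\qed

\section{Counterexamples}\label{sect:counter}

In this section we prove Theorem \ref{thm:sharp}. Since $U^a\subset V^a$, the estimate on $X\times Y$ implies the estimates on $U^a\times U^b$ and $X\times U^b$. By symmetry, it suffices to treat the conditions attached to the first factor.

\subsection{Normalisation}
Modulations of $u$ and $v$, a common Galilean transformation, and linear changes of $x$ do not affect the validity of \eqref{eq:main}. We may therefore assume that both balls are centred at the origin, that $\Phi_j(0)=0$, and that $\nabla\Phi_2(0)=0$. By Lemma \ref{lem:det}, $\nabla\Phi_1(0)\ne0$.

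If $d_2=n-1$, then the image of $\nabla\Phi_2$ is locally a hypersurface, and the fibre $\{\nabla\Phi_2=0\}$ is a curve. The tangent of this curve is the kernel of the symmetric matrix $\nabla^2\Phi_2$, which is the normal of the hypersurface at $0$. So the fibre is a line segment, and by Lemma \ref{lem:det} it is not orthogonal to $\nabla\Phi_1(0)$. Thus in suitable linear coordinates $\xi=(\xi_1,\xi')$,
\begin{equation}\label{eq:normal}
\Phi_1(\xi)=\xi_1+O(|\xi|^2),\qquad\Phi_2(\xi)=\begin{cases}O(|\xi|^2)&\text{if }d_2=n,\\O(|\xi'|^2)&\text{if }d_2=n-1.\end{cases}
\end{equation}
Fix a small $\delta>0$ and a Schwartz function $\varphi$ with $\varphi(0)=1$ and $\widehat\varphi\ge0$ supported in $\{|\xi|\le\delta\}$. We abbreviate $e^{it\Phi_j(-i\nabla)}$ to $e^{it\Phi_j}$. Below, $R$ is a large power of $4$, and $L$ is dyadic.

\begin{lemma}\label{lem:lip}
For $1\le L\le R$, let $f_L:[0,R)\to L^2$ be Lipschitz functions with $\|f_L(t)\|+L\|f_L'(t)\|\lesssim1$. Then
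\[
\|\ind_{[0,R)}f_L\|_{U^a}\lesssim(R/L)^{\frac1a},\qquad\Big\|\ind_{[0,R)}\sum_L(L/R)^{\frac1a}f_L\Big\|_{V^a}\lesssim1.
\]
This applies in particular to $f_L(t)=e^{-it\Phi_1}\psi_L/\|\psi_L\|$ if $|\Phi_1|\lesssim L^{-1}$ on $\supp\widehat\psi_L$.
\end{lemma}

\begin{proof}
Let $g_k$ be the step function obtained by sampling $f_L$ at the multiples of $2^{-k}L$. Then $g_0$ has $R/L$ steps of size $O(1)$, and $g_{k+1}-g_k$ has $O(2^kR/L)$ steps of size $O(2^{-k})$. Summing in $k$ gives the first bound. The sum in the second bound is uniformly bounded, and its increments are at most a constant times
\[
\sum_L(L/R)^{\frac1a}\min\{1,|t-t'|/L\}\lesssim(|t-t'|/R)^{\frac1a}.
\]
Hence its $a$-variation is $O(1)$.
\end{proof}

\subsection{The Condition \eqref{C2}}\label{subsect:C2}
For $u=v=\ind_{[0,R)}(t)\varphi(x)$, Lemma \ref{lem:lip} with $L=1$ turns \eqref{eq:main} into $R^{1/q}\lesssim R^{1/a+1/b}$. This proves \eqref{C2}.

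Suppose that \eqref{C2} is an equality and $X=V^a$. For $1\le L<R$, choose points $x_L\in\RR^n$, and let $f_L$ be the piecewise linear function which agrees with $e^{-it\Phi_1}\varphi(\cdot-x_L)$ at the multiples of $L$. Let $E_L$ be the set of odd multiples of $L$ in $[0,R)$. These are disjoint sets of integers, and $\#E_L=\frac R{2L}$. For a small constant $c>0$ put
\[
u=\ind_{[0,R)}\sum_L(L/R)^{\frac1a}e^{it\Phi_1}f_L(t),\qquad v=\sum_L(L/R)^{\frac1b}\sum_{j\in E_L}\ind_{[j,j+c)}e^{i(t-j)\Phi_2}\varphi(\cdot-x_L).
\]
Then $\|u\|_{V^a_{\Phi_1}}\lesssim1$ and $\|v\|_{U^b_{\Phi_2}}\lesssim(\log R)^{1/b}$. For $j\in E_L$ and $t\in[j,j+c)$, the function $e^{it\Phi_1}f_L(t)$ differs from $\varphi(\cdot-x_L)$ by $O(c)$ in $L^2$, and hence in $L^\infty$. If the $x_L$ are sufficiently far apart, depending on $R$, it follows that $|uv|\gtrsim(L/R)^{1/q}$ on $[j,j+c)\times\{|x-x_L|\le1\}$. So $\|uv\|_{L^q_tL^r_x}\gtrsim(\log R)^{1/q}$. Since $q<b$, this contradicts \eqref{eq:main}. Hence \eqref{C2} must be strict.

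\subsection{The Conditions \eqref{C1} and \eqref{C3}}
We modify the usual Knapp example, cf.\ \cite{LV08,Candy}, by holding $u$ at rest in a thin slab which carries $v$. Let $L_0=R^{1/2}$ if $d_2=n$, and $L_0=1$ if $d_2=n-1$. For $L_0\le L\le R$ put
\[
\varphi_L(x)=\varphi(x_1/L,x'/R^{\frac12}),\qquad B_L=\{|x_1|\le L,\ |x'|\le R^{\frac12}\}.
\]
By \eqref{eq:normal}, we have $|\Phi_1|\lesssim L^{-1}$ and $|\Phi_2|\lesssim\delta^2R^{-1}$ on $\supp\widehat\varphi_L$. Thus $|e^{it\Phi_2}\varphi_L|\gtrsim1$ on $[0,R]\times B_L$, while $\|\varphi_L\|^2\approx|B_L|\approx LR^{\frac{n-1}2}$. For $u=\ind_{[0,R)}\varphi_L$ and $v=e^{it\Phi_2}\varphi_L$, the estimate \eqref{eq:main} and Lemma \ref{lem:lip} give
\[
R^{\frac1q}\lesssim(R/L)^{\frac1a}\big(LR^{\frac{n-1}2}\big)^{1-\frac1r}.
\]
If $r\le2$, the choice $L=R$ gives \eqref{C1}, and $L=L_0$ gives the first inequality in \eqref{C3}.

Let $r>2$. If $n\ge3$, then \eqref{C1} and \eqref{C3} follow from \eqref{C2}. If $n=2$ and $d_2=1$, we take $u=\ind_{[0,R)}\varphi$ and $v=e^{it\Phi_2}\varphi_1$. This gives $R^{1/q}\lesssim R^{1/a}R^{1/4}$, which is the first inequality in \eqref{C3} and implies \eqref{C1}. If $n=2$ and $d_2=2$, then $q\ge2$ by hypothesis, and both inequalities are automatic.

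\subsection{The Largest Variation Exponent on the Critical Line}
Suppose that \eqref{C1} is an equality and $X=V^a$. We know from \eqref{C3} that $a\le\frac1\rho$, and have to exclude $a=\frac1\rho$.

Let $r<2$ and $a=r'$. For $R^{1/2}\le L\le R$ put $\psi_L=\varphi_L(\cdot-x_L)/\|\varphi_L\|$, where the $x_L$ are sufficiently far apart, depending on $R$. Define
\[
u=\ind_{[0,R)}\sum_L(L/R)^{\frac1a}\psi_L,\qquad v=e^{it\Phi_2}\sum_L\psi_L.
\]
Then $\|u\|_{V^a_{\Phi_1}}\lesssim1$ by Lemma \ref{lem:lip}, and $\|v(0)\|\lesssim(\log R)^{1/2}$. For $0\le t<R$, the $L^r$ norm of $uv$ on each of the sets $x_L+B_L$ is at least a constant times
\[
(L/R)^\rho\big(LR^{\frac{n-1}2}\big)^{-\rho}=R^{-\frac1q}.
\]
Hence $\|uv\|_{L^q_tL^r_x}\gtrsim(\log R)^{1/r}$, which contradicts \eqref{eq:main}.

Let $r\ge2$. Then necessarily $n=2$, $q=\frac43$ and $a=2$. Put $M=R^{1/2}$ if $r=2$. If $r>2$, then $d_2=1$ by hypothesis, and we put $M=1$. In both cases $M\ge L_0$ and $M^{2/r}=M$. For $M\le L\le R$, let $\widehat\psi_L$ be $LM$ times the indicator function of
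\[
\{|\xi|\le\delta/M,\ |\Phi_1(\xi)|\le\delta/L\}.
\]
This set has measure $\approx(LM)^{-1}$. So $\|\psi_L\|\approx(LM)^{1/2}$, and $\operatorname{Re}\psi_L\gtrsim1$ for $|x|\le M$. Take $u=\ind_{[0,R)}\sum_L\psi_L$ and $v=e^{it\Phi_2}\varphi_M$. By Lemma \ref{lem:lip},
\[
\|u\|_{V^2_{\Phi_1}}\|v(0)\|\lesssim(RM)^{\frac12}(MR^{\frac12})^{\frac12}=R^{\frac34}M,\qquad\text{whereas}\qquad\|uv\|_{L^q_tL^r_x}\gtrsim R^{\frac34}M^{\frac2r}\log R.
\]
This again contradicts \eqref{eq:main}.

\subsection{The Exceptional Case}
Finally, let $n=3$, $d_2=2$ and $\frac1q=\frac1a+\frac12$. We use the Brownian motion argument of Montgomery-Smith \cite{MS}, see also Tao \cite{Tao06}. Given $x_1,\dots,x_K\in\RR^3$ and $c_1,\dots,c_K\in\mathbb C$, let
\[
u=\sum_{j=1}^Kc_j\ind_{[j,j+1)}e^{i(t-j)\Phi_1}\varphi(\cdot-x_j),\qquad v=e^{it\Phi_2}g,\qquad\supp\widehat g\subset\{|\xi|\le\delta\}.
\]
Let $\ell_j(g)$ be the mean of $v$ over $[j,j+1)\times\{|x-x_j|\le1\}$. On this set $|u|\gtrsim|c_j|$, so \eqref{eq:main} implies that $\|(c_j\ell_j(g))\|_{\ell^q}\lesssim\|c\|_{\ell^a}\|g\|$. As $c$ is arbitrary, we get $\|(\ell_j(g))\|_{\ell^2}\lesssim\|g\|$, and hence $|\sum_j\ell_j(g)|\lesssim K^{1/2}\|g\|$. Now
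\[
\ell_j(g)=\int m(\xi)e^{i(j\Phi_2(\xi)+x_j\cdot\xi)}\widehat g(\xi)\,d\xi,
\]
where $m$ is independent of $j$ and $|m|\gtrsim1$ on $\{|\xi|\le\delta\}$. Therefore
\[
\int_{|\xi|\le\delta}\frac1K\Big|\sum_{j=1}^Ke^{i(j\Phi_2(\xi)+x_j\cdot\xi)}\Big|^2d\xi\lesssim1,
\]
uniformly in $K$ and in the points $x_j$. Take $x_j=(0,\sqrt2\,\mc B(j))$, where $\mc B$ is a standard Brownian motion in $\RR^2$. For $\xi'\ne0$, the expectation of the integrand converges as $K\to\infty$ to
\[
\sum_{k\in\ZZ}e^{ik\Phi_2(\xi)-|k||\xi'|^2}=\frac{1-e^{-2|\xi'|^2}}{|1-e^{i\Phi_2(\xi)-|\xi'|^2}|^2}\gtrsim|\xi'|^{-2},
\]
where we used \eqref{eq:normal}. Since $|\xi'|^{-2}$ is not locally integrable in $\xi'\in\RR^2$, this contradicts Fatou's lemma. The proof of Theorem \ref{thm:sharp} is complete.\qed

\end{document}
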